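\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wt}{\widetilde}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Coxeter polytopes with few pairs of non-intersecting facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a compact hyperbolic Coxeter $d$-polytope with $n$ facets and $p$ pairs of non-intersecting facets. We show that $d\le p+7$, and that $d\le 8$ if $p=2$. We also show that $n\le p+\kappa_d$, where $\kappa_d$ is the kissing number, and that $n=\sqrt{2p}+O(1)$. Thus the dimension and the number of facets, bounded by Felikson and Tumarkin for $p\le1$, admit explicit bounds in terms of $p$ for every $p$.
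\end{abstract}

\section{Introduction}

Throughout, $P$ is a compact Coxeter polytope in the hyperbolic space $\mathbb H^d$, $n$ is the number of its facets, and $p$ is the number of pairs of non-intersecting facets. Vinberg~\cite{V1} proved that $d\le29$, and a recent preprint of Kolpakov~\cite{Ko1} lowers this to $d\le17$. Examples are known only for $d\le8$~\cite{Bu}. Complete lists exist when $n-d$ is small; the case $n\le d+4$ was finished by Mcleod~\cite{Mc}, where the earlier references can be found.

A classification by the value of $p$ was started by Felikson and Tumarkin. They proved that $p=0$ implies $d\le4$ and $n\le d+2$~\cite{FT1}, and that $p=1$ implies $d\le 8$, $d\ne7$ and $n\le d+3$~\cite{FT2}. Later they showed that only finitely many polytopes with $d\ge4$ satisfy $p\le n-d-2$, and found all of them for $d=4$~\cite{FT3}. At the other extreme, Alexandrov~\cite{Ale} proved that $d\le12$ if every minimal collection of facets with empty intersection is a pair. For a given $p\ge2$, we know of no earlier bound on $d$ better than the general one.

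We bound both $d$ and $n$ for all $p$. Let $\kappa_d$ be the kissing number of $\R^d$, that is, the largest number of unit vectors with pairwise products at most $1/2$.

\begin{mainthm}
Let $P$ be a compact hyperbolic Coxeter $d$-polytope with $n$ facets and $p$ pairs of non-intersecting facets. Then
\begin{itemize}
\item[\rm(A)] $d\le p+7$; moreover, if $p\le2$ then $d\le8$;
\item[\rm(B)] $n\le p+\kappa_d$ and $\sqrt{2p}<n\le\sqrt{2p}+4^d$.
\end{itemize}
\end{mainthm}

The inequality $d\le p+7$ is an equality for Bugaenko's $8$-polytope, which has $p=1$. It is stronger than $d\le17$ for all $p\le9$. Since $d\le29$, part (B) determines $n$ from $p$ up to an absolute additive constant. This extends the finiteness statement of~\cite{FT3} from a linear to a quadratic range of $p$.

\begin{cor}
For every $c<1/2$ there are only finitely many compact hyperbolic Coxeter polytopes of dimension at least $4$ with $p\le cn^2$.
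\end{cor}

The constant $1/2$ is optimal, because $p<n^2/2$ always holds and there are infinitely many polytopes in dimensions $4$, $5$ and $6$ (see~\cite{All}).

For small $p$, part (B) is not sharp, and for $p\le1$ it is weaker than~\cite{FT1,FT2}. Those papers suggest the inequality $n\le d+p+2$, which we do not prove. Nor do we finish the classification for $p=2$. The case $d=4$ is covered by~\cite{FT3,Mc}, and the Main Theorem reduces the rest to $5\le d\le8$ and $n\le242$.

The proof of (A) is an induction on faces that are themselves Coxeter polytopes. This method is taken from~\cite{FT1,FT2}, whose results form the base of the induction; no further computer search is needed. The new ingredient is a dichotomy. Either two such faces have disjoint sets of dotted edges, so that the inductive bound doubles, or the diagram is so restricted that the dotted edges can be counted near a single vertex.

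Section~\ref{tools} collects the tools, and Section~\ref{tame} treats the second alternative of the dichotomy. In Section~\ref{proof} we prove (A), first for $d=9$ and then for larger $d$, and conclude with (B) and the Corollary.

\section{Technical tools}\label{tools}

\subsection{Notation and known results}

Let $\Sigma$ be the Coxeter diagram of $P$. We identify its nodes with the outer unit normals to the facets in $\R^{d,1}$, and put $a(x,y)=-(x,y)\ge0$ for $x\ne y$. The \emph{label} $[x,y]$ is $m$ if $a(x,y)=\cos\frac\pi m$, and is $\infty$ if $a(x,y)>1$, that is, if the edge $xy$ is dotted. Edges with labels $3$ and $4$ are \emph{simple} and \emph{double}, and an edge with a finite label $\ge4$ is \emph{multiple}. We write $x\sim y$ if $x$ and $y$ are adjacent.

Subdiagrams are always induced. We write $S+S'$ and $S-t$ for the subdiagrams obtained by adding and removing nodes, and $p(S)$ for the number of dotted edges of $S$. Two subdiagrams are \emph{orthogonal} if they are disjoint and no edge joins them. The nodes orthogonal to $S$ span $S^\perp$. Elliptic and parabolic diagrams are named as in~\cite{V2}. The nodes of $B_k$, $H_k$ and $F_4$ are numbered $1,2,\dots$ along the path, the multiple edge being $12$ in $B_k$ and $H_k$, and $23$ in $F_4$. We put $\f=(1+\sqrt5)/2$.

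The following facts are standard~\cite{V1,V2}.
\begin{itemize}
\item[(F1)] $\Sigma$ is connected and has no parabolic subdiagrams. Every non-elliptic subdiagram contains a Lann\'er diagram, which is a dotted edge or contains a multiple edge. Two non-elliptic subdiagrams are never orthogonal.
\item[(F2)] $P$ is simple, and its faces of codimension $k$ correspond to elliptic subdiagrams of order $k$. In particular, $p=p(\Sigma)$.
\end{itemize}
An elliptic subdiagram $S$ of order $d$ is a \emph{vertex diagram}. An edge of $P$ has two ends, so for each $t\in S$ there is a unique node $y(t)\notin S$ such that $S-t+y(t)$ is elliptic. Since $S+y(t)$ is not elliptic, $y(t)$ is adjacent to the component of $S$ containing $t$.

A \emph{neighbor} of an elliptic subdiagram $S$ is a node $y\notin S$ adjacent to $S$. It is \emph{good} if $S+y$ is elliptic, and \emph{bad} otherwise. If $S$ has no good neighbors, the facets of the corresponding face come from the nodes of $S^\perp$. Then $S^\perp$ is the diagram of a compact Coxeter polytope of dimension $d-|S|$; this is the simplest case of results of Borcherds~\cite{Bo} and Allcock~\cite{All}. We call $d-|S|$ the dimension of $S^\perp$.

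\begin{prop}[{\cite[Theorem A]{FT1}, \cite[Main Theorem and Appendix]{FT2}}]\label{FT}
Let $d\ge5$. Then $p\ge1$. If $p=1$, then $d\in\{5,6,8\}$ and $\Sigma$ contains a subdiagram of type $H_4$ or $F_4$. If $p=1$ and $d=8$, then $\Sigma$ contains two orthogonal subdiagrams of type $H_4$.
\end{prop}

\subsection{Projections}

Let $S$ be elliptic with Gram matrix $G_S$. For $y\notin S$, let $y_S$ be the orthogonal projection of $y$ to the span of $S$. Put
$$q_S(y,z)=(y_S,z_S)=\sum_{s,t\in S}(G_S^{-1})_{st}\,a(y,s)\,a(z,t),$$
and let $q_S(y)=q_S(y,y)$ and $\sigma_S(y)=q_S(y)-1$. The entries of $G_S^{-1}$ are non-negative. Hence $q_S$ is non-negative and non-decreasing in all $a(y,s)$ and $a(z,t)$. It is additive over the components of $S$. The vector $y-y_S$ has square $-\sigma_S(y)$, and by (F1) the node $y$ is a bad neighbor of $S$ exactly when $\sigma_S(y)>0$. The number $-\sigma_S(y)$ is Vinberg's local determinant of $S+y$ at $y$, and the next lemma is a version of the relations between local determinants in~\cite{V1}.

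\begin{lemma}\label{CS}
If $y\ne z$ are bad neighbors of $S$, then
$$a(y,z)+q_S(y,z)\ge\sqrt{\sigma_S(y)\,\sigma_S(z)}.$$
Equality holds if and only if $y-y_S$ and $z-z_S$ are proportional. In particular, it holds if $|S|=d$.
\end{lemma}

\begin{proof}
The vectors $y-y_S$ and $z-z_S$ are timelike, and their product is $-a(y,z)-q_S(y,z)\le0$. Apply the reversed Cauchy--Schwarz inequality.
\end{proof}

We need the following entries of $G_S^{-1}$:
\begin{equation}\label{inv}
\begin{array}{c|l|l}
S&\text{diagonal entries}&\text{other entries}\\\hline
H_3&7.85\ldots,\ \ 4\f^2,\ \ 3.61\ldots&\\
H_4&54.8\ldots,\ \ 82.2\ldots,\ \ 37.8\ldots,\ \ 4\f^2&\\
F_4&4,\ \ 12,\ \ 12,\ \ 4&(1,4)\colon 2\sqrt2,\quad(2,3)\colon 8\sqrt2
\end{array}
\end{equation}

\begin{lemma}\label{values}
Let $y$ be a bad neighbor of $S$, and let $\sigma=\sigma_S(y)$.
\begin{itemize}
\item[\rm(1)] If $S=H_4$ or $F_4$, then $\sigma\ge\f$.
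\item[\rm(2)] If $S=H_3$, then $\sigma>0.8$. If all edges from $y$ to $S$ are simple and $y$ is adjacent to a node of $S$ other than $1$, then $\sigma\ge\f$.
\item[\rm(3)] If $S=G_2^{(m)}$, $m\ge5$, then $\sigma>0.8$ with three exceptions. In these, $y$ is joined with $S$ by a single edge, with label $l$, and $(m,l,\sigma)$ is one of
$$(5,4,\,0.447\ldots),\qquad(7,3,\,0.327\ldots),\qquad(8,3,\,1/\sqrt2).$$
\end{itemize}
\end{lemma}

\begin{proof}
If $y\sim i$, then $q_S(y)\ge(G_S^{-1})_{ii}/4$. As $\f^2-1=\f$, this settles $H_4$.

Let $S=F_4$. If $y$ is adjacent to $2$ or $3$, or to both ends, then $q_S(y)\ge3$. If $y$ is adjacent to one end only, the label is at least $5$, since labels $3$ and $4$ give $\wt F_4$ and $\wt C_3$. Then $q_S(y)\ge\f^2$.

Let $S=H_3$. If $y$ is adjacent to $2$, or to both $1$ and $3$, then $q_S(y)\ge\f^2$. If it is adjacent to $1$ only, then $q_S(y)>1.9$. If it is adjacent to $3$ only, the label is at least $4$ and $q_S(y)>1.8$.

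For $S=G_2^{(m)}$ we have $q_S(y)=(a_1^2+a_2^2+2a_1a_2\cos\frac\pi m)/\sin^2\frac\pi m$, where $a_i=a(y,i)$. This gives (3), once we note that a single simple edge gives $H_3$ for $m=5$ and $\wt G_2$ for $m=6$.
\end{proof}

\subsection{Cores}

A \emph{core} is a subdiagram of type $G_2^{(m)}$ ($m\ge5$), $H_3$, $H_4$ or $F_4$ that has no good neighbors. Every subdiagram of one of these types is contained in a core. Subdiagrams of type $H_4$ and $F_4$ are always cores, and we call them \emph{large}. We say that $\Sigma$ is \emph{tame} if any two distinct cores are orthogonal.

\begin{lemma}\label{two}
Let $R\ne R'$ be cores.
\begin{itemize}
\item[\rm(1)] If they are not orthogonal, then $p\ge p(R^\perp)+p(R'^\perp)$.
\item[\rm(2)] Suppose they are orthogonal, $R$ is large and $|R'|\ge3$. Let $Y$ be the set of neighbors of $R$ in $R'^\perp$, and $Y'$ the set of neighbors of $R'$ in $R^\perp$. Then $Y$ and $Y'$ are non-empty, and every $y\in Y$ is joined with every $y'\in Y'$ by a dotted edge. These edges lie neither in $R^\perp$ nor in $R'^\perp$.
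\end{itemize}
\end{lemma}

\begin{proof}
(1) The diagram $R+R'$ is connected. It is not elliptic, since otherwise one of the two cores would have a good neighbor. By (F1), no dotted edge lies in both $R^\perp$ and $R'^\perp$.

(2) The sets are non-empty because $R^\perp$ and $R'^\perp$ are connected and non-elliptic. Lemma~\ref{CS} for $S=R+R'$ and Lemma~\ref{values} give $a(y,y')\ge\sqrt{0.8\,\f}>1$.
\end{proof}

\section{Tame diagrams}\label{tame}

In this section $\Sigma$ is tame and has $\beta$ large cores. We construct a vertex diagram $S$ for which the nodes $y(t)$ give rise to many dotted edges.

\subsection{Choice of a vertex}

The union of all cores is elliptic and has no good neighbors. Let $\Sigma_0$ be its orthogonal complement. It contains no $F_4$, and all its multiple edges are double.

If $\Sigma_{i-1}$ contains a double edge, choose $K_i\subset\Sigma_{i-1}$ of type $B_k$ with $k$ as large as possible, and put $\Sigma_i=\Sigma_{i-1}\cap K_i^\perp$. The diagram $K_i$ has no good neighbors in $\Sigma_{i-1}$, so $\Sigma_i$ is again the diagram of a Coxeter polytope. The process stops at some $\Sigma_r$ without multiple edges. Let $E$ be a vertex diagram of $\Sigma_r$.

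The cores, the diagrams $K_i$ and $E$ together form a vertex diagram $S$ of $\Sigma$. We call the cores and the $K_i$ \emph{blocks}, and the $K_i$ also \emph{$B$-blocks}. Since all cores lie in $S$,
\begin{equation}\label{star}
\begin{gathered}
\text{a node outside $S$ lies in no $H_3$ and no $F_4$,}\\
\text{and its multiple edges are double.}
\end{gathered}
\end{equation}
Put $T=\{t\in S:[t,y(t)]\ne\infty\}$.

\begin{lemma}\label{blocks}
Every $t\in T$ lies in a block $K$. The node $y(t)$ is a bad neighbor of $K$, has no dotted edges to $S$, and is orthogonal to all cores other than $K$. If $K=K_i$, then $y(t)\in\Sigma_{i-1}$.
\end{lemma}

\begin{proof}
The node $y(t)$ is not a bad neighbor of any block that does not contain $t$. So it is orthogonal to the cores not containing $t$. By induction on $i$, it lies in $\Sigma_{i-1}$ if $t\in K_i$, and in $\Sigma_r$ if $t\in E$. In the last case $E+y(t)$ contains a Lann\'er diagram, which can only be the dotted edge joining $t$ with $y(t)$; thus $t\notin T$. If $t$ lies in a block, then $y(t)$ is adjacent to it, and is a bad neighbor by the choice of the blocks. Finally, $S-t+y(t)$ is elliptic and so has no dotted edges.
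\end{proof}

\subsection{Subdiagrams of type $B_k$}

Let $K=\{1,\dots,k\}$ be a $B$-block, and write $K^l=\{1,\dots,l\}$. In suitable orthonormal coordinates, the projection of a node $y$ to the span of $K^l$ is $(x_1,\dots,x_l)$, where
\begin{equation}\label{coord}
x_1=a(y,1),\qquad x_i=x_{i-1}+\sqrt2\,a(y,i).
\end{equation}

Let $t\in T\cap K$ and $y=y(t)$, and let $j$ be the smallest node of $K$ adjacent to $y$. One of the following holds; in each case we define a cycle $L(y)$.
\begin{itemize}
\item[(a)] $j=1$ and $y\sim2$. Put $L(y)=\{1,2,y\}$.
\item[(b)] $j=1$, $[y,1]=3$, $y\not\sim2$ and $y\sim3$. Put $L(y)=\{1,2,3,y\}$.
\item[(c)] $j\ge2$, $[y,j]=3$ and $[y,j+1]=4$. Put $L(y)=\{j,j+1,y\}$.
\end{itemize}
Indeed, suppose $j=1$ and $y\not\sim2$. Then $[y,1]=4$ would give $\wt C_2$. So $k\ge3$, as $y$ is bad, and $y\not\sim3$ would give an $F_4$, contrary to~\eqref{star}. Suppose $j\ge2$. Then $[y,j]=4$ would give $\wt C_j$. So $j<k$, as $y$ is bad, and the values $[y,j+1]=2,3$ would give $\wt B_{j+1}$ and $\wt A_2$.

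The cycle $L(y)$ is not elliptic, so it contains $t$. In particular, $y(t)\ne y(t')$ whenever $|t-t'|\ge3$.

\begin{lemma}\label{Bnbr}
{\rm(1)} Let $L(y)\subset K^l+y$ and $\sigma=\sigma_{K^l}(y)$. Then $\sigma\ge3/2$, except in two cases: $l=2$ and $\sigma=1/\sqrt2$, or $l=3$ and $\sigma=0.957\ldots$. In both of them $[y,l]=3$. If $y$ is of type {\rm(a)} and $l\ge3$, then $\sigma>2$.

{\rm(2)} The largest node $e\in K$ adjacent to $y$ satisfies $e\le t+2$. If $3\le t\le k-3$, then $e\le t+1$.
\end{lemma}

\begin{proof}
(1) Use \eqref{coord} and monotonicity. Type (a) with two simple edges gives $\sigma=1/\sqrt2$ for $l=2$ and $\sigma>2$ for $l\ge3$; a double edge gives $\sigma\ge3/2$ already for $l=2$. Type (b) with $l=3$ gives $0.957\ldots$ or $7/4$ according as $[y,3]$ is $3$ or $4$. Type (b) with $l\ge4$ and type (c) give $\sigma\ge1+\sqrt2$.

(2) The diagram $K-t+y$ is a forest, so $y$ is adjacent to at most one node greater than $t$. If $t=1$ or $y\not\sim t$, then $y$ is of type (a) or (b), and $e\le3$. Otherwise suppose $e\ge t+3$. Then $y,t,\dots,e$ is a cycle of length at least $5$ whose edges not incident to $y$ are simple. According as it has $0$, $1$ or $2$ double edges, it is of type $\wt A$, contains $F_4$, or contains $\wt C_2$. All three are impossible.

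Now let $3\le t\le k-3$ and $e=t+2$. Then $y\not\sim t+1$, so $j<t$. The component of $y$ in $K-t+y$ thus contains both the double edge $12$ and the branch node $e$, and is not elliptic. This is a contradiction.
\end{proof}

\begin{lemma}\label{same}
Let $t,t'\in T\cap K$. Suppose that $t'\ge t+4$, or that $t'=t+3$ and $t\ge3$. Then $[y(t),y(t')]=\infty$.
\end{lemma}

\begin{proof}
Put $y=y(t)$ and $z=y(t')$. As $t'\ge4$, the node $z$ is of type (c), with smallest adjacent node $j'\ge t'-1$. By Lemma~\ref{Bnbr}(2), the largest node $e$ adjacent to $y$ satisfies $2\le e<j'$.

Project to the span of $K^{j'+1}$. The projection of $z$ is $(0,\dots,0,\frac1{\sqrt2},1+\frac1{\sqrt2})$, so $\sigma(z)=1+\sqrt2$. The last three coordinates of the projection of $y$ have a common value $h\ge\frac12+\frac1{\sqrt2}$, and some other coordinate is at least $\frac12$. Hence
$$\sigma(y)\ge3h^2-\tfrac34>(1+\sqrt2)h^2,\qquad q(y,z)=(1+\sqrt2)h.$$
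Lemma~\ref{CS} now gives $a(y,z)>0$.

If $[y,z]=4$, then $y,z,j'+1$ span $\wt C_2$. If $[y,z]=3$ and $[y,e]=4$, then $e,y,z,j'+1$ span $\wt C_3$. If $[y,z]=[y,e]=3$, then $y,e,\dots,j',z$ is a cycle of type $\wt A$. By \eqref{star}, only $[y,z]=\infty$ remains.
\end{proof}

\subsection{Nodes from different blocks}

Let $K\ne K'$ be blocks, named so that either $K$ is a core, or $K=K_i$ and $K'=K_{i'}$ with $i<i'$. Take $t\in T\cap K$ and $t'\in T\cap K'$, and put $y=y(t)$, $z=y(t')$. By Lemma~\ref{blocks}, $z$ is orthogonal to $K$; in particular $y\ne z$.

\begin{lemma}\label{diff}
We have $[y,z]=\infty$, except possibly when $K$ is a core of order $2$, $K'$ is a $B$-block adjacent to $y$, and $t'\ge|K'|-2$.
\end{lemma}

\begin{proof}
Suppose $[y,z]\ne\infty$. There is a node $u'\in K'$ adjacent to $z$ and not to $y$. Indeed, if $K'$ is a core then $y$ is orthogonal to it, and in a $B$-block $z$ is adjacent to at least two nodes and $y$ to at most one. Take also $u\in K$ adjacent to $y$. If $[y,z]=4$, the path $u,y,z,u'$ is of type $F_4$ or contains $\wt C_2$. So \eqref{star} leaves $[y,z]\in\{2,3\}$, and $a(y,z)\le1/2$. Put $\sigma=\sigma_K(y)$ and $\sigma'=\sigma_{K'}(z)$.

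\smallskip\noindent
{\bf Case 1:} $y$ is orthogonal to $K'$.
Lemma~\ref{CS} for $K+K'$ gives $[y,z]=3$ and $\sigma\sigma'\le1/4$. By Lemmas~\ref{values} and~\ref{Bnbr}(1), each of $\sigma,\sigma'$ either exceeds $0.8$ or is one of $0.447\ldots$, $0.327\ldots$, $1/\sqrt2$. So both are among these three values, and either both equal $0.447\ldots$ or one of them equals $0.327\ldots$.

In the first case the edges $uy$ and $zu'$ are double, and we get $\wt C_3$. In the second we may assume, by the symmetry of Case~1, that
$$\sigma=\theta:=\frac1{4\sin^2(\pi/7)}-1.$$
This is a cubic irrational, so it has degree $3$ over $\mathbb F=\Q(\sqrt2,\sqrt5)$. The number $\sigma'$ equals $\theta$ or lies in $\mathbb F$. Apply the equality in Lemma~\ref{CS} to the whole vertex diagram $S$. All contributions other than $\sigma$ and $\sigma'$ come from $B$-blocks and from $E$, and so lie in $\Q(\sqrt2)$. We obtain
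$$(\theta+r)(\sigma'+r')=\left(\tfrac12+q_S(y,z)\right)^2,\qquad r,\ r',\ q_S(y,z)\in\Q(\sqrt2),$$
with $\sigma'+r'>0$. This is an equation of degree $1$ or $2$ for $\theta$ over $\mathbb F$, a contradiction.

\smallskip\noindent
{\bf Case 2:} $y$ is a good neighbor of $K'$.
Then $K'$ is a $B$-block, of order $k'$ say. By \eqref{star}, $K'+y$ is of type $B_{k'+1}$, and we may assume that $y\sim k'$.

Let $K$ be a core of order $2$, and let $t'\le k'-3$. By Lemma~\ref{Bnbr}, $z$ is a bad neighbor of $K'-k'$, and $\sigma_{K'-k'}(z)>0.95$. Lemma~\ref{CS} for $K+(K'-k')$ gives $a(y,z)>\sqrt{0.327\cdot0.95}>1/2$, a contradiction.

Let $K$ be any other block. We claim that $\sigma\ge\f$. For a large core this is Lemma~\ref{values}(1). Note that all edges from $y$ to $K$ are simple, since a double one would form a diagram $\wt C$ together with $K'$. If $K=H_3$, then $y$ is not adjacent to node $1$ alone, by \eqref{star}, and Lemma~\ref{values}(2) applies. If $K=K_i$, then $K'+y\subset\Sigma_{i-1}$, so $|K|\ge k'+1\ge3$ by maximality. Type (c) has a double edge. In type (b), the nodes $1,2\in K$ together with $y$ and $K'$ would span a diagram $\wt C$. So $y$ is of type (a), and $\sigma>2$. The claim is proved.

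By \eqref{coord}, $q_{K'}(y)=1/2$. Hence $q_{K'}(y,z)\le\sqrt{(\sigma'+1)/2}$, and Lemma~\ref{CS} for $K+K'$ gives
$$a(y,z)\ge g(\sigma'),\qquad\text{where}\quad g(s)=\sqrt{(\f+\tfrac12)s}-\sqrt{(s+1)/2}.$$
The function $g$ is increasing, $g(1/\sqrt2)>0.29$ and $g(3/2)>0.66$. Therefore $[y,z]=3$ and $\sigma'<3/2$. By Lemma~\ref{Bnbr}(1) we have $[z,k']=3$, and $y,z,k'$ span $\wt A_2$. This is a contradiction.
\end{proof}

\subsection{Counting the dotted edges}

\begin{prop}\label{count}
Let $\Sigma$ be tame, with $\beta$ large cores.
\begin{itemize}
\item[\rm(1)] $p\ge d-6-\beta$.
\item[\rm(2)] If $R$ is a large core and all dotted edges lie in $R^\perp$, then $p\ge d-4$.
\item[\rm(3)] If $d=8$ and $\beta=0$, then $p\ge3$.
\end{itemize}
\end{prop}

\begin{proof}
We choose \emph{representatives} in each block $K$ that meets $T$. In a core, take one node of $T\cap K$. In a $B$-block with $T\cap K=\{t_1<\dots<t_m\}$, take $t_1$ and all $t_i$ with $i\ge4$ and $i\equiv m\pmod3$. These are $\lceil m/3\rceil$ nodes, and any two differ by at least $3$.

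Let $N$ be the total number of representatives. The corresponding nodes $y(t)$ are distinct. Call a pair of representatives $t,t'$ \emph{exceptional} if $[y(t),y(t')]\ne\infty$, and let $\nu$ be the number of such pairs. They are of two kinds.
\begin{itemize}
\item Both nodes lie in one $B$-block. By Lemma~\ref{same}, the pair is $\{t_1,t_4\}$, and so $m\equiv1\pmod3$. We charge the pair to this block.
\item They lie in different blocks. By Lemma~\ref{diff}, $t$ lies in a core of order $2$, and $t'$ is the largest representative of a $B$-block adjacent to $y(t)$. We charge the pair to the core. As $S-t+y(t)$ is elliptic, $y(t)$ is adjacent to at most one $B$-block, so each core is charged at most once.
\end{itemize}
For a block $K$, add $|T\cap K|$ and the number of pairs charged to $K$. For a large core the sum is at most $4$. For any other block it is at most three times the number of its representatives, and the inequality is strict if a pair of the first kind is charged. Hence $|T|+\nu\le3N+\beta$.

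The nodes $t\in S\setminus T$ give $d-|T|$ dotted edges, each with one end in $S$. The non-exceptional pairs give dotted edges with no end in $S$. Therefore
\begin{equation}\label{main}
p\ge d-|T|+\binom N2-\nu\ge d-\beta-3N+\binom N2\ge d-\beta-6,
\end{equation}
which proves (1).

In (2), the assumption implies $R\subset T$. For the representative $t\in R$, the node $y(t)$ is not in $R^\perp$, so it is not an end of a dotted edge. As $t$ lies in no exceptional pair, $N=1$. Thus $T=R$ and $p\ge d-4$.

In (3), suppose $p\le2$. Then all inequalities in \eqref{main} are equalities. So $N\ge3$, $|T|+\nu=3N\ge9$, and there are no pairs of the first kind. Since $|T|\le8$, some pair is charged to a core $R$ of order $2$. Its representative $t$ lies in only one exceptional pair. As $N\ge3$, the node $y(t)$ is an end of a dotted edge, and this edge is not in $R^\perp$. But $R^\perp$ has dimension $6$ and no large cores, so $p(R^\perp)\ge2$ by Proposition~\ref{FT}. Hence $p\ge3$, a contradiction.
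\end{proof}

\section{Proof of the Main Theorem}\label{proof}

For $d\le8$, part (A) follows from Proposition~\ref{FT}. It remains to show that
\begin{equation}\label{goal}
p\ge\max(3,\,d-7)\qquad\text{for } d\ge9.
\end{equation}
We begin with two lemmas on large cores.

\subsection{Subdiagrams of types $H_4$ and $F_4$}

\begin{lemma}\label{nolarge}
Suppose $\Sigma$ has no large cores. Then $p\ge2$ if $d\ge5$, and $p\ge\max(3,d-6)$ if $d\ge8$.
\end{lemma}

\begin{proof}
The first claim is contained in Proposition~\ref{FT}. We prove the second by induction on $d$. If $\Sigma$ is tame, use Proposition~\ref{count}(1),(3). Otherwise take distinct non-orthogonal cores $R,R'$. The diagrams $R^\perp$ and $R'^\perp$ have dimension at least $d-3\ge5$ and no large cores. Lemma~\ref{two}(1) gives $p\ge4$, which suffices for $d\le10$. For $d\ge11$ it gives $p\ge2\max(3,d-9)\ge d-6$.
\end{proof}

\begin{lemma}\label{one}
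If $d\ge5$ and some large core $R$ has exactly one neighbor, then $p\ge d-4$.
\end{lemma}

\begin{proof}
Let $y$ be the neighbor. For every vertex diagram containing $R$ and every $t\in R$ we have $y(t)=y$. Consequently,
\begin{equation}\label{prod}
R-t+y+E\ \text{ is elliptic for all $t\in R$ and all elliptic $E\subset R^\perp$.}
\end{equation}
In particular, all dotted edges lie in $R^\perp$. By Proposition~\ref{count}(2), it suffices to show that $R$ is the only core.

Suppose a core $R'$ contains $y$. Write $R'=A+y+E$ with $A\subset R$ and $E\subset R^\perp$. If $|A|\le2$, some node of $R$ outside $A$ is adjacent to $R'$, and it is a good neighbor by \eqref{prod}. If $|A|=3$, then $E$ is empty. As $\Sigma$ is connected, some node of $R^\perp$ is adjacent to $y$, and it is a good neighbor of $R'$ by \eqref{prod}. So $y$ lies in no core.

Any core $R'\ne R$ therefore lies in $R^\perp$. By \eqref{prod}, $y$ is not a bad neighbor of $R'$, so it is orthogonal to $R'$. Let $z\in R^\perp$ be a neighbor of $R'$. Lemmas~\ref{CS} and~\ref{values} give $a(y,z)\ge\sqrt{0.327\,\f}>1/\sqrt2$. The edge $yz$ is not dotted, so its label is at least $5$. Then $y$ lies in a core, a contradiction.
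\end{proof}

\subsection{Dimension 9}

\begin{lemma}\label{nine}
If $d=9$ and $\Sigma$ has two orthogonal large cores $R_0,R_1$, then $p\ge3$.
\end{lemma}

\begin{proof}
Suppose $p\le2$. The diagram $(R_0+R_1)^\perp$ has dimension $1$, so it is a dotted edge $xx'$. By Lemma~\ref{two}(2), for $i=0,1$ there is exactly one neighbor $y_i$ of $R_i$ orthogonal to $R_{1-i}$, and $y_0y_1$ is the only other dotted edge. Let $Z$ be the set of all remaining nodes. Each of them is a neighbor of both $R_0$ and $R_1$. By (F1), each node of $Z\cup\{y_0,y_1\}$ is adjacent to $x$ or $x'$. For $z\in Z$ put $q_i=q_{R_i}(z)$, so that $q_i\ge\f^2$.

\smallskip\noindent
{\bf Step 1:} \emph{$\sigma_{R_i}(y_i)=\f$ if $R_i=H_4$, and $\sigma_{R_i}(y_i)=1+\sqrt2$ if $R_i=F_4$.}

At the vertices $R_0+R_1+x$ and $R_0+R_1+x'$ we have $y(t)=y_i$ for all $t\in R_i$. So $R_i+y_i$ is a Lann\'er diagram of order $5$, and each of its proper subdiagrams containing $y_i$ stays elliptic when $x$ or $x'$ is added. Hence $y_i$ neither lies in an $H_4\subset R_i+y_i$ nor is node $1$ of a $B_4\subset R_i+y_i$. This excludes three of the five Lann\'er diagrams of order $5$ (compare~\cite{Ka}). In the other two, $y_i$ is joined by simple edges with node $4$ of $H_4$, or with both ends of $F_4$. Now use \eqref{inv}.

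\smallskip\noindent
{\bf Step 2:} \emph{$Z$ is non-empty.}

Take $t_0\in R_0$, and consider the vertex diagram $R_0-t_0+y_0+R_1+x$. For $t\in R_1$, the node $y(t)$ is a neighbor of $R_1$. It differs from $y_1$, because $[y_0,y_1]=\infty$. So it lies in $Z$.

\smallskip\noindent
{\bf Step 3:} \emph{every $z\in Z$ is adjacent to $y_0$ or $y_1$.}

We may assume that $q_0\le q_1$ and $y_0\sim x$. Suppose $z\not\sim y_0$, and put $\sigma=\sigma_{R_0}(y_0)$. Lemma~\ref{CS} for $R_0+R_1$ gives
$$\sigma(q_0+q_1-1)\le q_{R_0}(y_0,z)^2\le(\sigma+1)q_0,$$
whence $\sigma(q_1-1)\le q_0$. On the other hand, $\sigma(q_1-1)\ge\f(q_0-1)\ge q_0$, since $q_0\ge\f^2$. So equality holds throughout: $\sigma=\f$ and $q_0=q_1=\f^2$. Moreover, the components of $z$ and $y_0$ orthogonal to $R_0+R_1$ are proportional, with ratio $\sqrt{(2\f^2-1)/\f}=\f$. Thus
$$a(z,x)=\f\,a(y_0,x)\ge\cos\tfrac\pi5 .$$
The edge $zx$ is not dotted, so it lies in a core $R$. The diagram $R^\perp$ has dimension at least $5$ and contains neither $x$ nor $y_0$. So it has no dotted edges, contrary to Proposition~\ref{FT}.

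\smallskip\noindent
{\bf Step 4:} \emph{$R_0$ and $R_1$ are the only cores.}

For any core $R$, the diagram $R^\perp$ contains $xx'$ or $y_0y_1$, by Proposition~\ref{FT}. In both cases $R$ avoids $Z\cup\{y_0,y_1\}$; in the second we use Step~3. Being connected and elliptic, $R$ lies in $R_0$ or $R_1$, and hence equals it.

\smallskip\noindent
{\bf Step 5:} \emph{computing the length of an edge of $P$ in two ways.}

Fix $z\in Z$. By Step~4, all edges at $z$ are simple or double. Choose any nodes adjacent to $z$ in $R_0$, in $R_1$ and in $\{x,x'\}$, one in each. They are pairwise orthogonal, so a double edge among the three would give $\wt C_2$ or $\wt B_3$. Hence all edges from $z$ to $R_0+R_1+x+x'$ are simple.

If $R_i=F_4$, then $z$ is adjacent to both nodes $2$ and $3$ of $R_i$. Otherwise the path from the double edge to $z$, together with the other two chosen nodes, would span $\wt B_4$ or $\wt B_5$. By \eqref{inv}, it follows that for each $i$ either $R_i=H_4$ and $q_i=\f^2$, or $q_i>9.4$. So one of the following holds:
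\begin{itemize}
\item[(i)] $\sigma_{R_0+R_1}(z)>11$;
\item[(ii)] $\sigma_{R_0+R_1}(z)=2\f^2-1=\f^3$ and $R_0=H_4$.
\end{itemize}

Let $\ell$ be the length of the edge of $P$ defined by $R_0+R_1$. Let $w$ be a bad neighbor of $R_0+R_1$, and let $s=\sqrt{\sigma_{R_0+R_1}(w)}$. The component of $w$ orthogonal to $R_0+R_1$ has non-positive products with $x$ and $x'$. Divided by $s$, it is a point of this edge. Adding its distances to the two ends, we get
$$\ell=\arsinh\frac{a(w,x)}s+\arsinh\frac{a(w,x')}s .$$

For $w=y_0$, Step~1 gives $\ell\ge\arsinh\big(1/(2\sqrt{1+\sqrt2})\big)>0.31$. In case (i), $w=z$ gives $\ell\le2\arsinh\big(1/(2\sqrt{11})\big)<0.31$. In case (ii), $w=z$ gives $\ell=0.240\ldots$ or $\ell=0.481\ldots$. But in that case $w=y_0$ has $s^2=\f$. It gives $\ell=0.383\ldots$ if $y_0$ is joined with $\{x,x'\}$ by just one edge and this edge is simple, and $\ell>0.53$ otherwise. Both cases are contradictory.
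\end{proof}

\begin{lemma}\label{d9}
If $d=9$, then $p\ge3$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{nolarge} and~\ref{nine}, we may assume that large cores exist and no two of them are orthogonal. Then $p(R^\perp)\ge2$ for every large core $R$, by Lemma~\ref{nolarge}. If $\Sigma$ is tame, Proposition~\ref{count}(2) shows that either some dotted edge lies outside $R^\perp$ or $p\ge5$, and we are done.

If $\Sigma$ is not tame, Lemma~\ref{two}(1) gives $p\ge4$ unless some core $R'$ has $p(R'^\perp)\le1$. Such a core is not large. By Proposition~\ref{FT}, $R'^\perp$ has dimension $6$ and contains a large core $R$. Then $|R'|=3$, and Lemma~\ref{two}(2) provides a dotted edge outside $R^\perp$. So $p\ge3$.
\end{proof}

\subsection{Large dimensions}

\begin{lemma}\label{large}
If $d\ge10$, then $p\ge d-7$.
\end{lemma}

\begin{proof}
By induction and Lemma~\ref{d9}, we may assume that (A) holds in all smaller dimensions.

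Suppose there are orthogonal large cores $R,R'$, and let $Y,Y'$ be as in Lemma~\ref{two}(2). If $|Y|,|Y'|\ge2$, then
$$p\ge p(R^\perp)+4\ge(d-11)+4=d-7.$$
Otherwise let, say, $|Y|=1$. Then $R$ has exactly one neighbor in $R'^\perp$, which has dimension $d-4$. Lemma~\ref{one} gives $p(R'^\perp)\ge d-8$, and Lemma~\ref{two}(2) adds one more dotted edge.

Now suppose no two large cores are orthogonal. If $\Sigma$ is tame, then $\beta\le1$, and Proposition~\ref{count}(1) applies. If it is not, we estimate $p(R^\perp)$ for an arbitrary core $R$ and use Lemma~\ref{two}(1).

If $R$ is large, then $R^\perp$ has dimension $d-4$ and no large cores, so Lemma~\ref{nolarge} applies. If $R$ is not large, then $R^\perp$ has dimension at least $d-3\ge7$ and no two orthogonal large cores, so Proposition~\ref{FT} and the induction hypothesis apply. In both cases
$$p(R^\perp)\ge2,\qquad\text{and}\qquad p(R^\perp)\ge\max(3,d-10)\ \text{ if } d\ge12.$$
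Thus $p\ge4\ge d-7$ for $d\le11$, and $p\ge2\max(3,d-10)\ge d-7$ for $d\ge12$.
\end{proof}

Lemmas~\ref{d9} and~\ref{large} prove \eqref{goal}, and with it part (A).

\subsection{The number of facets}

We reduce part (B) to estimates for points on a sphere, a tool that Kolpakov~\cite{Ko2} has applied to right-angled polytopes.

Let $o$ be a vector with $(o,o)=-1$. Let $X$ be a set of nodes such that $h_x=-(o,x)$ satisfies $0\le h_x<H$ for all $x\in X$. The vectors $u_x=(x-h_xo)/\sqrt{1+h_x^2}$ are unit vectors of the Euclidean space $o^\perp\cong\R^d$, and for $x\ne y$
\begin{equation}\label{code}
(u_x,u_y)=\frac{h_xh_y-a(x,y)}{\sqrt{(1+h_x^2)(1+h_y^2)}}<\frac{H^2}{1+H^2}.
\end{equation}

\begin{lemma}\label{clique}
A subdiagram $X$ without dotted edges has at most $\kappa_d$ nodes. Consequently, $n\le p+\kappa_d$.
\end{lemma}

\begin{proof}
If $X$ is elliptic, then $|X|\le d\le\kappa_d$. Otherwise, in the spirit of Motzkin and Straus~\cite{MS}, take a convex combination $v=\sum_{x\in X}c_xx$ for which $(v,v)=-\lambda$ is minimal. We have $\lambda>0$, because the Perron--Frobenius vector of a Lann\'er subdiagram is timelike. We have $\lambda<1$, because all products of nodes of $X$ exceed $-1$.

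By minimality, $(v,x)\ge-\lambda$ for all $x\in X$, with equality if $c_x>0$. If $c_x=0$, then $(v,x)\le0$. So \eqref{code} applies with $o=v/\sqrt\lambda$ and $H=1$, and gives $|X|\le\kappa_d$. For the last claim, delete from $\Sigma$ one end of each dotted edge.
\end{proof}

The next proof is modelled on the familiar observation that, in a packing, the smallest ball touches boundedly many others (see~\cite{MTTV}).

\begin{lemma}\label{sqrt}
We have $\sqrt{2p}<n\le\sqrt{2p}+4^d$.
\end{lemma}

\begin{proof}
The first inequality follows from $p\le\binom n2$. For the second, take an interior point $o_0$ of $P$, and order the nodes so that the positive numbers $-(o_0,x)$ do not decrease. Fix a node $x$ and put $h=-(o_0,x)$. Let $X$ be the set of earlier nodes not joined with $x$ by a dotted edge.

The vector $w=o_0+\frac h2x$ satisfies $(w,w)=-1-\frac34h^2$, and $0<-(w,y)<\frac32h$ for all $y\in X$. So \eqref{code} applies to $X$ with $o=w/\sqrt{-(w,w)}$ and $H=\sqrt3$. The vectors $u_y$ have pairwise products less than $3/4$, and hence pairwise distances greater than $1/\sqrt2$. The balls of radius $1/(2\sqrt2)$ centered at them are disjoint, and comparing volumes gives $|X|\le(1+2\sqrt2)^d<4^d$.

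Thus the $i$-th node is joined by dotted edges with at least $i-4^d$ earlier nodes. If $n>4^d$, summing over $i$ gives $p\ge\frac12(n-4^d)^2$.
\end{proof}

This completes the proof of the Main Theorem.

\begin{proof}[Proof of the Corollary]
If $p\le cn^2$, then Lemma~\ref{sqrt} and the bound $d\le29$ give $(1-\sqrt{2c})\,n\le4^{29}$. So $n$ is bounded, and $P$ can be cut into a bounded number of geodesic simplices. The volume of a hyperbolic simplex of given dimension is bounded, and hence so is the volume of $P$.

By Wang's theorem~\cite{W}, for $d\ge4$ the group of orientation-preserving isometries of $\mathbb H^d$ has only finitely many conjugacy classes of lattices with covolume below a given bound. This leaves finitely many possibilities for the orientation-preserving subgroup $\Gamma^+$ of the reflection group $\Gamma$ of $P$. The group $\Gamma$ lies in the normalizer of $\Gamma^+$ in the full isometry group, and $\Gamma^+$ has finite index in this normalizer. So there are finitely many possibilities for $\Gamma$, and $\Gamma$ determines $P$ up to isometry.
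\end{proof}

\end{document}
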